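\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Med}{\mathrm{Med}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Robust multivariate mean estimation:\\ a proof by Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lugosi and Mendelson proved that the mean of a random vector with finite covariance can be estimated at the sub-Gaussian rate from an adversarially contaminated sample. We give a one-page proof that uses no empirical process theory and no concentration inequality. Uniformity over directions comes from applying the Cauchy--Schwarz inequality to the coefficients of one polynomial.
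\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_N$ be independent copies of a random vector $X$ in $\R^d$ with mean $\mu$ and covariance matrix $\Sigma$, whose eigenvalues are $\lambda_1\ge\cdots\ge\lambda_d$. An adversary inspects the sample and replaces at most
\[
b=\lfloor \eta N\rfloor
\]
of its points by arbitrary vectors. The statistician sees the resulting data $\wt X_1,\ldots,\wt X_N$ and knows $\eta$ and a confidence parameter $\delta$, but nothing about $\Sigma$. We write $\|\cdot\|$ for the Euclidean norm and $S^{d-1}$ for its unit sphere.

The main theorem of Lugosi and Mendelson \cite[Theorem 2]{LM21} provides an estimator $\wh\mu$ for which, with probability at least $1-\delta$,
\begin{equation}\label{eq:main}
\|\wh\mu-\mu\|\le c\left(\sqrt{\frac{\Tr(\Sigma)}{N}}+\sqrt{\frac{\lambda_1\log(1/\delta)}{N}}+\sqrt{\lambda_1\eta}\right).
\end{equation}
In dimension one such a bound is easy. In higher dimensions one has to estimate $\inr{\mu,v}$ for all $v\in S^{d-1}$ at once, and this is where the known proofs call on heavier tools.

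\begin{tcolorbox}
Can all directions be controlled simultaneously by nothing more than a computation of second moments and Markov's inequality?
\end{tcolorbox}

They can, if one multiplies the projections of the data instead of counting the large ones. A large median forces some \emph{product} of projections to be large. As a function of $v$, such a product is a polynomial. Its maximum on the sphere is at most a weighted $\ell_2$ norm of its coefficients, and the second moments of these coefficients can be computed exactly. Theorem~\ref{thm:main} obtains \eqref{eq:main} in this way, with an explicit constant, for every $\eta<1/2$ and every $\delta$.

\subsection*{Related work}

The uncontaminated case of \eqref{eq:main} is due to Lugosi and Mendelson \cite{LM19}. The proof in \cite{LM21} uses symmetrization, the contraction principle and Talagrand's concentration inequality, together with sample splitting and a Lepski-type choice of scale. Oliveira and Resende \cite{OR} removed the last two ingredients and covered all $\eta<1/2$; they rely on symmetrization, contraction and Bousquet's inequality.

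The closest work, and the simplest earlier proof known to us, is that of Depersin and Lecu\'e \cite{DL}, which builds on \cite{LM19b}. We use their median-of-means estimator. Its usual analysis counts the blocks with a large projection, replaces the indicator by a Lipschitz function, and then applies the bounded differences inequality, symmetrization and contraction. Lemma~\ref{lem:product} below replaces all of these steps. Other approaches to bounds of this type go through stability and reweighting \cite{DKP,HLZ,ORT}, or through Gaussian smoothing and the PAC-Bayesian inequality \cite{CG,MZ}.

The ingredients of our argument have their own history. Lemma~\ref{lem:median} is a pointwise, contaminated form of the bound on moments of a median due to Larsen, Pagh and T\v etek \cite{LPT}, which Aden-Ali et al.\ \cite{ACHLZ} generalized and applied coordinate by coordinate. The weighted norm of the coefficients is the Bombieri norm \cite{BBEM}. For a product of linear forms its square is a normalized permanent of the Gram matrix, and our use of Cauchy--Schwarz goes back to Marcus and Newman \cite{MN}. Expected permanents of random Gram matrices were computed by Martin and Canfield \cite{MC}. Our contribution is the observation that these facts, once combined, give the uniformity over directions that mean estimation needs. We have not found this observation in the literature. Everything we use is proved below.

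Section~\ref{sec:real} treats the real line, Section~\ref{sec:multi} states the theorem and defines the estimator, and Section~\ref{sec:proof} contains the proof. Section~\ref{sec:trim}, which is not needed for the theorem, applies the same lemma to the trimmed mean.

\section{The real-valued case}\label{sec:real}

We first determine when \eqref{eq:main} can hold with a numerical constant. The statement in \cite{LM21} allows all $\eta\in[0,1)$ and $\delta\in(0,1)$. However, the estimator there cuts at the quantiles of order $\varepsilon/2$ and $1-\varepsilon/2$, where $\varepsilon=\max(10\eta,2560\log(2/\delta)/N)$, and this presupposes $\varepsilon\le1$. Restrictions of this kind are known to be necessary (see \cite{OR} for $\eta$ and \cite{DLLO} for $\delta$), as the following example confirms.

Suppose that an estimator satisfies \eqref{eq:main} for $d=1$ and all distributions. The case $X\equiv0$ shows that it returns $0$ on every data set with at least $N-b$ zeros. Now let $X$ equal $0$ with probability $p\in(0,1)$ and $1$ otherwise. If the clean sample has at least $N-2b$ zeros, the adversary can force the output $0$, and the error is then $1-p$. Since $\lambda_1=p(1-p)$,
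\[
c\ge\frac{\sqrt{(1-p)/p}}{2+\sqrt{\log(1/\delta)/N}}
\qquad\text{whenever}\qquad
\PROB\big(\mathrm{Bin}(N,p)\ge N-2b\big)>\delta .
\]
If $2b\ge N$, every $p$ qualifies and no finite $c$ works. If $1/4<\eta<1/2$, then $p=2(1-2\eta)$ qualifies for large $N$, so $c$ must blow up as $\eta\uparrow1/2$. Finally, every $p>\delta^{1/N}$ qualifies, so $c$ must blow up as $\log(1/\delta)/N\to\infty$. A numerical constant is therefore possible only if $\eta$ stays away from $1/2$ and $\log(1/\delta)/N$ stays bounded.

For the upper bound, we need just one deterministic fact about medians.

\begin{lemma}\label{lem:median}
Let $s\ge1$ be an integer and $k=2(b+s)-1$. If the real sequences $z_1,\ldots,z_k$ and $\wt z_1,\ldots,\wt z_k$ differ in at most $b$ places, then
\[
\Med(\wt z_1,\ldots,\wt z_k)^{2s}\le\sum_{J\subset\{1,\ldots,k\},\ |J|=s}\ \prod_{j\in J}z_j^2 .
\]
\end{lemma}

\begin{proof}
At least $b+s$ of the $\wt z_j$ are no smaller than the median in absolute value. At least $s$ of these satisfy $\wt z_j=z_j$, so a single term of the sum already dominates the left-hand side.
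\end{proof}

If the $z_j$ are independent and centered, with variance $\sigma^2$, the right-hand side has expectation $\binom ks\sigma^{2s}$. For block averages, Markov's inequality then leads to \eqref{eq:main} with $d=1$. We shall see that in $\R^d$ it suffices to replace $\sigma^2$ by $e(\lambda_1+\Tr(\Sigma)/s)$, scaled by the block size.

\section{Robust multivariate mean estimation}\label{sec:multi}

\begin{theorem}\label{thm:main}
Let $N\ge1$, $\delta\in(0,1)$ and $\eta\in[0,1/2)$. There is an estimator $\wh\mu$, depending only on $\delta$, $\eta$ and the contaminated data, with the following property. For every $X$ that has a covariance matrix, with probability at least $1-\delta$, the bound \eqref{eq:main} holds for all choices of the adversary, with
\[
c=\max\left\{72,\ \frac{8e}{1-2\eta}\exp\left(\frac{\log(1/\delta)}{(1-2\eta)N}\right)\right\}.
\]
In particular, $c=72$ whenever $\eta\le1/4$ and $\delta\ge e^{-N/4}$.
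\end{theorem}

The range in the last sentence contains the range $\varepsilon\le1$ of \cite{LM21}. More generally, $c$ is bounded whenever $\eta$ stays away from $1/2$ and $\log(1/\delta)/N$ stays bounded. By Section~\ref{sec:real}, these are exactly the regimes in which a numerical constant is possible.

\medskip\noindent{\bf Remark.}
It is noted in \cite{LM21}, outside the statement of the theorem, that the term $\sqrt{\lambda_1\eta}$ improves under higher moment assumptions. We do not address that refinement, nor the general norms of \cite{DL,OR}. As in \cite{LM21}, no claim of computational efficiency is made.

\subsection{The multivariate mean estimator}

The procedure, taken from \cite{DL}, looks for the point whose projections best match the medians of the projected block averages.

\begin{tcolorbox}
{\bf Multivariate mean estimator.}
\begin{enumerate}
\item[(1)] Set $s=\min\big\{b+\lceil\log(1/\delta)\rceil,\ \lceil N/2\rceil-b\big\}$ and $k=2(b+s)-1$.
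\item[(2)] Fix $k$ disjoint blocks of $m=\lfloor N/k\rfloor$ indices each, and let $\wt Z_1,\ldots,\wt Z_k$ be the averages of the data over these blocks.
\item[(3)] For $v\in S^{d-1}$, let $M(v)=\Med\big(\inr{\wt Z_1,v},\ldots,\inr{\wt Z_k,v}\big)$.
\item[(4)] Let $\wh\mu$ minimize $F(x)=\sup_{v\in S^{d-1}}|M(v)-\inr{x,v}|$ over $x\in\R^d$.
\end{enumerate}
\end{tcolorbox}

Since $b<N/2$, we have $s\ge1$ and $k\le N$. The function $F$ is convex and tends to infinity with $\|x\|$, so it has a minimizer.\footnote{For a measurable choice, take the minimizer of least norm. It is the limit as $\tau\downarrow0$ of the unique minimizers of $F(x)+\tau\|x\|^2$, which depend continuously on the data.} By the triangle inequality,
\begin{equation}\label{eq:triangle}
\|\wh\mu-\mu\|=\sup_{v\in S^{d-1}}\inr{\wh\mu-\mu,v}\le F(\wh\mu)+F(\mu)\le2F(\mu).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

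We bound the error in terms of $s$ and $k$, and substitute their values at the end.

\begin{proposition}\label{prop:main}
With probability at least $1-\delta$, for all choices of the adversary,
\[
\|\wh\mu-\mu\|\le\sqrt8\,e\,\frac ks\,\delta^{-1/(2s)}\sqrt{\frac{\Tr(\Sigma)+s\lambda_1}{N}} .
\]
\end{proposition}

The supremum over directions is handled by the next lemma. For a vector $\alpha=(\alpha_1,\ldots,\alpha_d)$ of nonnegative integers, write $|\alpha|=\sum_j\alpha_j$ and $v^\alpha=\prod_jv_j^{\alpha_j}$, and let $\binom s\alpha$ be the multinomial coefficient.

\begin{lemma}\label{lem:product}
Let $Y_1,\ldots,Y_s$ be independent random vectors in $\R^d$ with a common second moment matrix $A=\E Y_iY_i^T$, whose eigenvalues are $a_1\ge\cdots\ge a_d$. Then
\[
\E\sup_{v\in S^{d-1}}\prod_{i=1}^s\inr{Y_i,v}^2\ \le\ \sum_{|\alpha|=s}a^\alpha\ \le\ e^s\left(a_1+\frac{\Tr(A)}{s}\right)^s .
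\]
\end{lemma}

\begin{proof}
Use orthonormal coordinates in which $A$ is diagonal, and expand
\[
\prod_{i=1}^s\inr{Y_i,v}=\sum_{|\alpha|=s}c_\alpha v^\alpha .
\]
Here $c_\alpha$ is the sum of the products $Y_{1,j_1}\cdots Y_{s,j_s}$ over the $\binom s\alpha$ sequences $(j_1,\ldots,j_s)$ in which each $j$ occurs $\alpha_j$ times. The $Y_i$ are independent and $\E Y_{i,j}Y_{i,l}=0$ for $j\ne l$, so these products are pairwise orthogonal in $L_2$. Each has second moment $a^\alpha$, and hence $\E c_\alpha^2=\binom s\alpha a^\alpha$. By Cauchy--Schwarz and the multinomial theorem,
\begin{equation}\label{eq:cs}
\Big|\sum_{|\alpha|=s}c_\alpha v^\alpha\Big|^2
\le\sum_{|\alpha|=s}\binom s\alpha|v^\alpha|^2\cdot\sum_{|\alpha|=s}\frac{c_\alpha^2}{\binom s\alpha}
=\|v\|^{2s}\sum_{|\alpha|=s}\frac{c_\alpha^2}{\binom s\alpha}.
\end{equation}
The last sum does not involve $v$, and its expectation is $\sum_{|\alpha|=s}a^\alpha$. This proves the first inequality.

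For the second, we may assume $A\ne0$. Put $t=(a_1+\Tr(A)/s)^{-1}$, so that $1-ta_1=t\,\Tr(A)/s$. Summing geometric series and using $(1-x)^{-1}\le e^{x/(1-x)}$ for $0\le x<1$, we get
\begin{equation}\label{eq:geom}
t^s\sum_{|\alpha|=s}a^\alpha\le\sum_{\alpha}(ta)^\alpha=\prod_{j=1}^d\frac1{1-ta_j}\le\exp\left(\frac{t\,\Tr(A)}{1-ta_1}\right)=e^s ,
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $Z_1,\ldots,Z_k$ be the block averages of the clean sample. They are independent, with mean $\mu$ and covariance $\Sigma/m$, and $\wt Z_j\ne Z_j$ for at most $b$ indices $j$. Applying Lemma~\ref{lem:median} to $z_j=\inr{Z_j-\mu,v}$ and $\wt z_j=\inr{\wt Z_j-\mu,v}$ for each $v$ gives
\[
F(\mu)^{2s}\le W:=\sum_{|J|=s}\ \sup_{v\in S^{d-1}}\prod_{j\in J}\inr{Z_j-\mu,v}^2 .
\]
The variable $W$ depends only on the clean sample. By Lemma~\ref{lem:product} and the bounds $\binom ks\le(ek/s)^s$ and $m\ge N/(2k)$,
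\[
\E W\le\binom ks\left(\frac{e\,(\Tr(\Sigma)+s\lambda_1)}{ms}\right)^s
\le\left(\frac{2e^2k^2}{s^2}\cdot\frac{\Tr(\Sigma)+s\lambda_1}{N}\right)^s .
\]
By Markov's inequality, $W\le\E W/\delta$ with probability at least $1-\delta$. The claim now follows from \eqref{eq:triangle}.
\end{proof}

It remains to insert the value of $s$. Since $s\le\eta N+\log(1/\delta)+1$ and $\lambda_1\le\Tr(\Sigma)$,
\begin{equation}\label{eq:rate}
\sqrt{\frac{\Tr(\Sigma)+s\lambda_1}{N}}\le\sqrt2\left(\sqrt{\frac{\Tr(\Sigma)}{N}}+\sqrt{\frac{\lambda_1\log(1/\delta)}{N}}+\sqrt{\lambda_1\eta}\right),
\end{equation}
so \eqref{eq:main} holds with the constant $4e(k/s)\delta^{-1/(2s)}$. If $s=b+\lceil\log(1/\delta)\rceil$, then $k\le4s$ and $\delta^{-1/(2s)}\le\sqrt e$, and this constant is at most $16e^{3/2}<72$. Otherwise $s=\lceil N/2\rceil-b\ge(1-2\eta)N/2$. As $k\le N$, the constant is then at most $8e(1-2\eta)^{-1}\delta^{-1/((1-2\eta)N)}$. When $\eta\le1/4$ and $\delta\ge e^{-N/4}$, this too is at most $16e^{3/2}$. Theorem~\ref{thm:main} is proved. \qed

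\section{The trimmed mean}\label{sec:trim}

The estimator of \cite{LM21} is built from trimmed means rather than from blocks. Lemma~\ref{lem:product} applies to trimming as well, as we show for the version without sample splitting studied in \cite{OR}. The idea is that a Catoni-type influence function \cite{Cat}, namely $\log(1+x+x^2)$, is the logarithm of the squared modulus of a complex affine function.

\begin{proposition}
Let $s=b+\lceil\log(1/\delta)\rceil$ and assume $s\le N/24$. Let $M(v)$ be the average of the numbers $\inr{\wt X_i,v}$ that remain after the $6s$ largest and the $6s$ smallest are discarded, and define $\wh\mu$ by step (4). Then, with probability at least $1-\delta$, \eqref{eq:main} holds with $c=97$.
\end{proposition}

\begin{proof}
The case $\Sigma=0$ is trivial. Otherwise put
\[
t=\big(\lambda_1+\Tr(\Sigma)/s\big)^{-1},\qquad Q=\sqrt{N/(ts)},\qquad x_i(v)=\inr{X_i-\mu,v}/Q .
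\]
The $N$ vectors $Y_i=(1,\sqrt t\,(X_i-\mu))\in\R^{d+1}$ have a second moment matrix with eigenvalues $1,t\lambda_1,\ldots,t\lambda_d$. Inequality \eqref{eq:cs} is valid for complex arguments. We apply it to the product of these $N$ linear forms at $w=(1,\zeta\sqrt{s/N}\,v)$, where $\zeta\in\mathbb C$, $|\zeta|=1$ and $v\in S^{d-1}$. Since $\|w\|^{2N}=(1+s/N)^N\le e^s$, the proof of Lemma~\ref{lem:product} and \eqref{eq:geom} with $A=\Sigma$ give
\[
\E\sup_{\zeta,v}\prod_{i=1}^N|1+\zeta x_i(v)|^2\le e^s\sum_{|\alpha|\le N}(t\lambda)^\alpha\le e^{2s}.
\]
Hence, with probability at least $1-e^{-s}\ge1-\delta$, the supremum is at most $e^{3s}$. On this event, the choices $\zeta=\mathrm i$ and $\zeta=e^{\mathrm i\pi/3}$ show that for every $v$,
\[
\sum_{i=1}^N\log\big(1+x_i(v)^2\big)\le3s
\qquad\text{and}\qquad
\sum_{i=1}^N\log\big(1+x_i(v)+x_i(v)^2\big)\le3s .
\]
By the first inequality, at most $3s/\log2\le5s$ of the $x_i(v)$ lie outside $[-1,1]$. Let $\phi(x)=\max(-1,\min(x,1))$ and note that $e^{\phi(x)}\le1+x+x^2$ for all real $x$. The second inequality, used for $v$ and $-v$, therefore gives $|\sum_i\phi(x_i(v))|\le3s$.

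Now let $\wt x_i(v)=\inr{\wt X_i-\mu,v}/Q$. At most $5s+b\le6s$ of these numbers lie outside $[-1,1]$, so $\phi$ fixes all those that survive the trimming. Contamination changes $\sum_i\phi(x_i(v))$ by at most $2b\le2s$, and discarding $12s$ terms changes it by at most $12s$. The surviving $\wt x_i(v)$ thus have a sum of absolute value at most $17s$, and there are at least $N/2$ of them. Consequently
\[
F(\mu)\le\frac{34sQ}{N}=34\sqrt{\frac{\Tr(\Sigma)+s\lambda_1}{N}},
\]
and \eqref{eq:triangle} and \eqref{eq:rate} finish the proof, since $68\sqrt2<97$.
\end{proof}

\end{document}
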